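\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\col}{col}

\title{Traces of Hypergraphs on Sets of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\trace(n,m,k)$ be the largest $\tau$ such that every family of $m$ subsets of $[n]$ has $\tau$ distinct intersections with some $k$-element set. Alon, Moshkovitz and Solomon found the exponent of this function when $k=n^{1-o(1)}$ and $m\le 2^{n^{o(1)}}$. Here we treat all $n$, $m$ and $k$. We determine $\log\trace(n,m,k)$ up to an absolute constant factor in every case, and up to a factor $1+o(1)$ whenever it is of larger order than the classical lower bounds of Sauer-Perles-Shelah and of Bondy. The answer changes form at $k=\sqrt n$: for fixed $0<a<1$ and $r\ge1$,
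$$\trace(n,n^r,n^a)=n^{\psi(a)r+O(1)},\qquad \psi(a)=\begin{cases}a^2&a\le 1/2,\\ (3a-1)/(4a)&a\ge 1/2.\end{cases}$$
The lower bound comes from a new Kruskal-Katona-type theorem, proved using entropy. The matching constructions are clique complexes of random graphs for $a\le1/2$, and unions of cubes in a random subset of a symplectic space for $a>1/2$.
\end{abstract}

\section{Introduction}

Given a hypergraph $\FF\sub 2^{[n]}$ and a set of vertices $I$, the family $\FF_I=\{f\cap I: f\in\FF\}$ is called the \emph{trace} of $\FF$ on $I$, and $\trace(\FF,k)=\max_{|I|\le k}|\FF_I|$ is the \emph{shatter function} of $\FF$. We study the extremal function
$$\trace(n,m,k)=\min\big\{\trace(\FF,k)\,:\,\FF\sub2^{[n]},\ |\FF|\ge m\big\}.$$
For $2\le m\le 2^n$, let $d=d(n,m)$ be the largest integer with $m>\sum_{i<d}\binom ni$. This is the VC-dimension forced by $m$ edges. Two lower bounds have been known since the early 1970s.

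\begin{theo}[Sauer-Perles-Shelah~\cite{Sa,Sh}; Bondy~\cite{Bo}]\label{th:classical}
For integers $k\le d$ we have $\trace(n,m,k)=2^k$. For all integers $k\le n$ we have $\trace(n,m,k)\ge\min\{m,k+1\}$.
\end{theo}

An exact formula for $k>d$ is out of reach, since the case $k=4$ already contains Tur\'an's tetrahedron problem; see the survey~\cite{LMR}. Estimates have been obtained in three ranges. If $m=n^r$ and $k$ is a constant that is large in terms of $r$, then Bukh and Goaoc~\cite{BG} showed that the answer has order $2^rk$. If $k$ is linear and $m$ is close to $2^n$, the problem concerns influential coalitions of Boolean functions~\cite{KKL,BKK}. The third range, linear $k$ and polynomial $m$, was introduced by Bollob\'as and Radcliffe~\cite{BR} and settled by Alon, Moshkovitz and Solomon.

\begin{theo}[Alon-Moshkovitz-Solomon~\cite{AMS}]\label{th:ams}
If $r\ge1$, $0<\alpha\le1$ and $r,\alpha^{-1}\le n^{o(1)}$, then
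$$\frac{\log\trace(n,n^r,\alpha n)}{\log n}=(1+o(1))\,\frac{r+1-\log(1+\alpha)}{2-\log(1+\alpha)}.$$
\end{theo}

For $k=n^{1-\delta}$ the lower bound of~\cite{AMS} has a relative error $O(\delta)$ in the exponent, so it says nothing about, for instance, $k=\sqrt n$. Estimating the function for general $k$ and $m$ is described in~\cite{AMS} as wide open.

\subsection{Our results}

We give one estimate that holds for all values of the parameters. For $d<k\le n$ put
$$a=\frac{\log(k/d)}{\log(n/d)},\qquad \alpha=\frac kn,\qquad \mu=\frac1{1/\psi(a)-\log(1+\alpha)},$$
where
$$\psi(a)=\begin{cases}a^2&0<a\le1/2,\\[2pt] \dfrac{3a-1}{4a}&1/2\le a\le1.\end{cases}$$
The function $\psi$ is increasing and $1$-Lipschitz, $\psi(1)=1/2$, and $\psi(a)/a^2$ is non-increasing. In particular $a^2/2\le\psi(a)\le\mu\le2a^2$.

\begin{theo}[Main result]\label{th:main}
For every $\varepsilon>0$ there is a constant $C$ such that, for all integers $n,m,k$ with $2\le m\le2^n$ and $d<k\le n$,
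$$(1-\varepsilon)\,\mu\log m-Cd\ \le\ \log\trace(n,m,k)\ \le\ (1+\varepsilon)\,\mu\log m+C(d+\log k).$$
\end{theo}

The error terms correspond to the two bounds of Theorem~\ref{th:classical}. Thus $\trace(n,m,k)=m^{(1+o(1))\mu}$ whenever $\trace(n,m,k)$ is superpolynomial in $2^dk$. For linear $k$ and $m=2^{o(n)}$ we have $\mu=1/(2-\log(1+\alpha))+o(1)$, in agreement with Theorem~\ref{th:ams} for large $r$. For $k=o(n)$ we have $\mu=(1+o(1))\psi(a)$. Combining Theorems~\ref{th:classical} and~\ref{th:main} with the trivial bound $\trace(n,m,k)\le m$ determines the trace function up to a polynomial everywhere.

\begin{coro}\label{co:all}
For all $2\le m\le 2^n$ and $d<k\le n$, with absolute implicit constants,
$$\log\trace(n,m,k)=\Theta\bigg(d+\log\min\{m,k\}+\Big(\frac{\log(k/d)}{\log(n/d)}\Big)^2\log m\bigg).$$
\end{coro}

When $k$ is a power of $n$ we obtain the following.

\begin{theo}\label{th:poly}
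Fix $0<a<1$ and let $1\le r\le n^{o(1)}$. Then $\trace(n,n^r,n^a)\ge n^{(\psi(a)-o(1))r}$, and if $r\to\infty$ then $\trace(n,n^r,n^a)=n^{(\psi(a)+o(1))r}$. If $r$ is fixed and $n$ is large, then $\trace(n,n^r,n^a)\le n^{\psi(a)r+C_0}$ with $C_0$ an absolute constant.
\end{theo}

For example, every hypergraph with $m\le2^{n^{o(1)}}$ edges has $m^{1/4-o(1)}$ distinct projections onto some $\sqrt n$ vertices, and $1/4$ cannot be increased. We do not determine the additive constant in the exponent for fixed $r$. Likewise, when $m=2^{\Theta(n)}$ we find the exponent only up to a constant factor.

\paragraph{A Kruskal-Katona-type theorem.}
The shadow $\partial\GG$ of a $j$-uniform hypergraph $\GG$ is the family of $(j-1)$-sets contained in its edges. Like the proof of Theorem~\ref{th:ams}, our proof rests on a statement saying that a small shadow forces a dense spot. We need one in which the dense spot may be polynomially smaller than the vertex set. (Theorem~\ref{th:kk} is a stronger form.)

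\begin{theo}\label{th:kk-intro}
Let $\GG$ be a nonempty $j$-uniform hypergraph on $n$ vertices with $|\partial\GG|\le\theta|\GG|$, where $j\ge1$ and $0<\theta<1/2$. Put $b=\log(1/(2\theta))/\log(en/j)$. Then some set of at most $4j/\theta$ vertices has at least
$$\tfrac12\,|\GG|^{\psi(b)/(1-\psi(b))}$$
subsets that are contained in edges of $\GG$.
\end{theo}

\paragraph{Applications.}
Two consequences of Theorem~\ref{th:ams} given in~\cite{AMS} concern independent sets in induced subgraphs and the separation of halfspaces, both on $n^{1-\delta}$ points for small $\delta$. We extend them to $n^a$ points for every $a$. In particular, a graph with $n^r$ independent sets retains about $n^{a^2r}$ of them on some $n^a$ vertices when $a\le1/2$, and random graphs show that the factor $a^2$ is optimal.

\paragraph{Organization.}
Section~\ref{sec:LB} contains the proofs of Theorem~\ref{th:kk-intro} and of the lower bound in Theorem~\ref{th:main}. The constructions are in Section~\ref{sec:UB}, which ends with the proof of Theorem~\ref{th:poly}. The applications are in Section~\ref{sec:app}. Two elementary lemmas are proved in the Appendix.

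\paragraph{Proofs overview.}
For Theorem~\ref{th:kk-intro} we list the vertices of a random edge in random order and consider their successive conditional entropies $h_1\ge h_2\ge\cdots$, as in the entropy proof of the Kruskal-Katona Theorem by Chao and Yu~\cite{CY}. If many of the $h_i$ are close together, then sampling vertices from a random link gives a large trace. (Looking for dense spots in common neighborhoods is familiar from the densest subgraph problem~\cite{BCCFV}.) This bounds the number of $h_i$ just below any given value. That alone does not give the right constant. We obtain the mirror image of the bound by repeatedly resampling vertices, using conditionally independent copies as in~\cite{ZY}. The function $\psi$ is the solution of the resulting linear program.

To pass to an arbitrary hypergraph we assign to each edge a \emph{fingerprint}, as in the container method~\cite{BMS,ST}. We choose the fingerprints by maximizing a penalized entropy. Then they behave like a hypergraph with a small shadow, and a typical fingerprint confines its edge to a set of $k$ vertices.

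The linear program also suggests the constructions: the $h_i$ should form an arithmetic progression. Cliques in a random graph have this property, and they are asymptotically extremal for $a\le1/2$. (Other random complexes were used in~\cite{BG}.) For $a>1/2$ we need a graph that is as sparse on small sets as a random graph, but whose cliques extend to cliques of logarithmic size. We take the orthogonality graph of a random subset of a symplectic space; random subsets of algebraic graphs have been used similarly in Ramsey theory~\cite{CF,MV}. Inside its large cliques we place random cubes, adapting the construction of~\cite{AMS}.

\medskip\noindent
Logarithms and entropies are in base $2$. In the proof of Theorem~\ref{th:main} we write
$$L=\log m,\qquad u=\log(n/d),\qquad v=\log(k/d),$$
so that $a=v/u$. Since $\binom n{d-1}<m\le(en/d)^d$,
\begin{equation}\label{eq:L}
(d-1)u\le L\le d(u+2).
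\end{equation}
Throughout, $\eta>0$ is small in terms of $\varepsilon$, and \emph{large} means larger than a suitable function of $\eta$. Constants in $O(\cdot)$ are absolute, and those in $O_\eta(\cdot)$ may depend on $\eta$.

\section{Small Shadows and Traces Lower Bound}\label{sec:LB}

By a result of Alon~\cite{Al} and Frankl~\cite{Fr}, for every hypergraph there is a down-closed one of the same size, on the same vertex set, whose shatter function is no larger. If $\FF$ is down-closed, then $\FF_I$ is the set of edges inside $I$, and every edge has at most $\log|\FF|$ vertices.

For discrete random variables $X,W$ let $\col(X\mid W)=\Ex\sum_z\Pr(X=z\mid W)^2$. By Jensen's inequality,
\begin{equation}\label{eq:col}
\col(X\mid W)\le\col(X\mid W,W')\qquad\text{and}\qquad H(X\mid W)\ge-\log\col(X\mid W).
\end{equation}
Our first lemma produces a large trace from vertices that are nearly conditionally independent.

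\begin{lemma}\label{le:sample}
Let $\FF$ be down-closed, let $w_1,\dots,w_s$ be distinct random vertices that form an edge, and let $W$ be a discrete random variable. Suppose that $0<\theta\le1$, that $k\ge4s/\theta$, and that $\col(w_i\mid W)\le\theta/s$ for all $i$. Then
$$\log\big(2\trace(\FF,k)\big)\ge s\log\frac1{2\theta}-\sum_{i=1}^sH(w_i\mid W)+H(w_1,\dots,w_s\mid W).$$
\end{lemma}

\begin{proof}
Fix the value of $W$. Put $p_i(z)=\Pr(w_i=z\mid W)$ and $\omega(z)=\theta^{-1}\sum_ip_i(z)$. Let $I$ contain each vertex $z$ independently with probability $\omega(z)/(1+\omega(z))$. Given that $I$ contains a particular $s$-set, its expected size is at most $s+s/\theta\le k/2$, so $|I|\le k$ with conditional probability at least $1/2$. Hence
$$2\trace(\FF,k)\ \ge\sum_{f\in\FF,\,|f|=s}\ \prod_{z\in f}\frac{\omega(z)}{1+\omega(z)}\ \ge\sum_{(z_1,\dots,z_s)}\ \prod_{i=1}^s\frac{p_i(z_i)}{\theta(1+\omega(z_i))}.$$
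The last sum is over the conditional support of $(w_1,\dots,w_s)$. It is obtained by expanding $\prod_{z\in f}\omega(z)$ and keeping only terms that use each $p_i$ once.

For a random variable $Z$ and a positive function $g$ on its support, Jensen's inequality gives $\log\sum_zg(z)\ge H(Z)+\Ex\log g(Z)$. Applying this and averaging over $W$,
$$\log\big(2\trace(\FF,k)\big)\ge H(w_1,\dots,w_s\mid W)-\sum_iH(w_i\mid W)+s\log\frac1\theta-\sum_i\Ex\log(1+\omega(w_i)).$$
By Cauchy-Schwarz, $\Ex\,\omega(w_i)=\theta^{-1}\sum_{i'}\Ex\sum_zp_i(z)p_{i'}(z)\le1$. So each term of the last sum is at most $1$.
\end{proof}

The next two lemmas are proved in the Appendix. The first is the source of the function $\psi$.

\begin{lemma}\label{le:LP}
Let $0<V\le U$ and $y_1,\dots,y_j\in[V,U]$. For an interval $J$ let $N(J)=|\{i:y_i\in J\}|$. Suppose that for every real $c$,
$$\int_0^VN[c-s,c]\,ds\le T\qquad\text{and}\qquad\int_0^VN[c,c+s]\,ds\le T.$$
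Then $\sum_iy_i\le\big(1/\psi(V/U)-1\big)T$.
\end{lemma}

\begin{lemma}[cf.~\cite{BR,AMS}]\label{le:BR}
If $\GG$ is down-closed and $0<\gamma\le1$, then $\sum_{g\in\GG}\gamma^{|g|}\ge|\GG|^{\log(1+\gamma)}$.
\end{lemma}

\subsection{The Kruskal-Katona-type theorem}

Let $S$ be a random set of $j\ge1$ vertices, and let $x_1,\dots,x_j$ be its elements in uniformly random order. Call $S$ \emph{$\theta$-diffuse} if
$$\col(x_j\mid x_1,\dots,x_{j-1})\le\theta/j.$$
If $S$ is a uniformly random edge of $\GG$, the left-hand side equals $|\partial\GG|/(j|\GG|)$. So Theorem~\ref{th:kk-intro} follows by applying the next theorem to the down-closure of $\GG$.

\begin{theo}\label{th:kk}
Let $\FF\sub2^{[n]}$ be down-closed and let $S$ be a $\theta$-diffuse random edge of size $j$, where $0<\theta<1/2$. Let $k\ge4j/\theta$ and $b=\log(1/(2\theta))/\log(en/j)$. Then $0<b<1$ and
$$j\log\frac1\theta\ \le\ H(S)\ \le\ \Big(\frac1{\psi(b)}-1\Big)\log\big(2\trace(\FF,k)\big).$$
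\end{theo}

\begin{proof}
Put $V=\log(1/(2\theta))$, $U=\log(en/j)$, $T=\log(2\trace(\FF,k))$ and $h_i=H(x_i\mid x_1,\dots,x_{i-1})$. The sequence $x_1,\dots,x_j$ is exchangeable. By~\eqref{eq:col}, we therefore have $\col(x_i\mid x_1,\dots,x_{i-1})\le\theta/j$ for all $i$, and
$$\log n\ge h_1\ge\dots\ge h_j\ge\log(j/\theta).$$
Since $H(S)=\sum_ih_i-\log j!$, the first inequality of the theorem follows. Moreover, the numbers $y_i=h_i-\log(j/e)$ satisfy $V<y_i\le U$ and $H(S)\le\sum_iy_i$.

We claim that for all $1\le g\le\ell\le j$,
\begin{equation}\label{eq:windows}
\sum_{i=g}^\ell\big(V-(h_g-h_i)\big)\le T\qquad\text{and}\qquad\sum_{i=g}^\ell\big(V-(h_i-h_\ell)\big)\le T.
\end{equation}
Put $s=\ell-g+1$. For the first inequality, apply Lemma~\ref{le:sample} to $W=(x_1,\dots,x_{g-1})$ and the vertices $x_g,\dots,x_\ell$. Given $W$, each of them has entropy $h_g$ and collision probability at most $\theta/j$, and their joint entropy is $h_g+\dots+h_\ell$.

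For the second inequality take $W=(x_1,\dots,x_{\ell-1})$, and generate $w_1,\dots,w_s$ one at a time. Using fresh randomness, draw $w_i$ from the conditional law of the $\ell$-th vertex given that the first $\ell-1$ vertices are
$$x_1,\dots,x_{\ell-i},\,w_1,\dots,w_{i-1}.$$
We check by induction that this tuple is distributed as $(x_1,\dots,x_{\ell-1})$. This is clear for $i=1$. If it holds for $i$, then $(x_1,\dots,x_{\ell-i},w_1,\dots,w_i)$ is distributed as $(x_1,\dots,x_\ell)$, and deleting $x_{\ell-i}$ gives the statement for $i+1$, by exchangeability.

It follows that $w_1,\dots,w_s$ are distinct and form an edge, and that
\begin{align*}
H(w_i\mid W,w_1,\dots,w_{i-1})&=h_\ell,\\
\col(w_i\mid W)\le\col(w_i\mid W,w_1,\dots,w_{i-1})&\le\theta/j,\\
H(w_i\mid W)\le H(w_i\mid x_1,\dots,x_{\ell-i})&=h_{\ell-i+1}.
\end{align*}
Lemma~\ref{le:sample} now gives $T\ge sV-(h_g+\dots+h_\ell)+sh_\ell$, which completes the proof of~\eqref{eq:windows}.

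Finally, we verify the hypotheses of Lemma~\ref{le:LP}. Given $c$, the indices $i$ with $y_i\in[c-V,c]$, if there are any, form an interval $g\le i\le\ell$. As $y_g\le c$,
$$\int_0^VN[c-s,c]\,ds=\sum_{i=g}^\ell\big(V-(c-y_i)\big)\le\sum_{i=g}^\ell\big(V-(h_g-h_i)\big)\le T.$$
The other hypothesis follows in the same way from the second inequality in~\eqref{eq:windows}. Thus $H(S)\le\sum_iy_i\le(1/\psi(b)-1)T$.
\end{proof}

\subsection{Fingerprints}

We next show that a hypergraph with small traces has a diffuse random edge of high entropy.

\begin{lemma}\label{le:finger}
Let $\FF$ be down-closed with $m=2^L$ edges. Let $0<\theta<1$, $0<\eta\le1/2$, $k\ge2(L+1)/(\eta\theta)$ and $\tau=\trace(\FF,k)$. There is an integer $0\le j\le L$ for which both of the following hold.
\begin{enumerate}
\item[(i)] There is a random edge $S$ of size $j$, which is $\theta$-diffuse if $j\ge1$, such that
$$H(S)\ge(1-\eta)\log\frac m{\tau(L+1)}.$$
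\item[(ii)] There are a family $\cA$ of $j$-sets and disjoint subfamilies $\FF_A\sub\FF$, $A\in\cA$, of total size at least $m/(2(L+1))$, such that $|\FF_A|\le\tau$ and every edge of $\FF_A$ contains $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all joint distributions of a uniformly random edge $X$ and a random subset $Y\sub X$. By compactness, one of them maximizes
$$H(Y)-\Ex|Y|\cdot\log(1/\theta).$$
Fix it, and let $Q$ be the law of $Y$. Call a pair $(f,A)$ \emph{active} if $\Pr(X=f,\,Y=A)>0$.

Let $(f,A)$ be active and let $B\sub f$. If we move mass from $(f,A)$ to $(f,B)$, the objective changes at the rate $\log Q(A)-\log Q(B)-(|B|-|A|)\log(1/\theta)$, which is $+\infty$ if $Q(B)=0$. This rate cannot be positive, so $Q(B)\ge\theta^{|B|-|A|}Q(A)$. In particular,
\begin{equation}\label{eq:KKT}
Q(A)\le\theta\,Q(A\setminus\{z\})\ \text{ for }z\in A,\qquad Q(A\cup\{z\})\ge\theta\,Q(A)\ \text{ for }z\in f\setminus A.
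\end{equation}
Let $q_i=\Pr(|Y|=i)$ and choose $j$ to maximize $q_j$. Then $j\le L$ and $q_j\ge1/(L+1)$. Let $S$ be $Y$ conditioned on $|Y|=j$.

Suppose that $j\ge1$. Order $S$ randomly, and let $P$ be the law of the set of its first $j-1$ vertices. Given that these vertices form a set $R$, in any order, the last vertex is $z$ with probability
$$\frac{Q(R\cup\{z\})}{jq_jP(R)}\le\frac{\theta\,Q(R)}{jq_jP(R)},$$
by~\eqref{eq:KKT}. Averaging over $R$ gives $\col(x_j\mid x_1,\dots,x_{j-1})\le\theta q_{j-1}/(jq_j)\le\theta/j$. So $S$ is $\theta$-diffuse.

For $A$ in the support of $S$, define its container
$$K(A)=A\cup\big\{z\notin A:\ Q(A\cup\{z\})\ge\theta\,Q(A)\big\}.$$
By~\eqref{eq:KKT}, $f\sub K(A)$ whenever $(f,A)$ is active. Also,
$$\Ex|K(S)|\le j+\frac1{\theta q_j}\sum_{|A|=j}\sum_{z\notin A}Q(A\cup\{z\})=j+\frac{(j+1)q_{j+1}}{\theta q_j}\le\frac{2(L+1)}\theta\le\eta k.$$
Let $\cA$ consist of those $A$ with $|K(A)|\le k$. By Markov's inequality, $\Pr(S\in\cA)\ge1-\eta$.

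Each $A\in\cA$ is in at most $\tau$ active pairs. Hence $Q(A)\le\tau/m$ and $\Pr(S=A)\le\tau(L+1)/m$, which proves~(i). Since $\Pr(Y\in\cA)\ge1/(2(L+1))$, at least $m/(2(L+1))$ edges form an active pair with some $A\in\cA$. Assigning each of them to one such $A$ proves~(ii).
\end{proof}

\subsection{Lower bound for traces}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Let $\FF$ be down-closed with $m$ edges, and put $\tau=\trace(\FF,k)$ and $t=\log\tau$. If any of $L$, $u$ and $v^2/u$ is bounded in terms of $\eta$, then $\mu L\le2a^2L=O_\eta(d)$ by~\eqref{eq:L}, and there is nothing to prove. So assume that all three are large. Then $v\ge v^2/u$ is large, $u\le v^2$, and $\log(L+1)\le\eta L$.

Put $\theta=2(L+1)/(\eta k)$. Since $L+1\le d(u+3)$,
\begin{equation}\label{eq:theta}
\log\frac1{2\theta}\ge v-\log(u+3)-\log\frac4\eta\ge(1-\eta)v.
\end{equation}
Apply Lemma~\ref{le:finger}. Note that $4j/\theta\le2\eta k\le k$, so Theorem~\ref{th:kk} applies to $S$ if $j\ge1$.

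\medskip\noindent\emph{Case 1: $\alpha\le\eta$.}
Here $\mu\le(1+O(\eta))\psi(a)$. As $\psi\le1/2$, we may assume that $t\le L/2$. Then Lemma~\ref{le:finger}(i) gives
$$H(S)\ge(1-2\eta)L-t\ge L/4,$$
and in particular $j\ge1$.

We claim that $j\ge d/16$. Suppose that $j=\gamma d$ with $\gamma<1$. Then $d\ge2$, so $L\ge du/2$. From $H(S)\le j\log(en/j)$ we get $u/8\le\gamma u+\gamma\log(e/\gamma)\le\gamma u+2$, and the claim follows because $u$ is large.

Thus $\log(en/j)\le u+6$. By~\eqref{eq:theta}, the parameter $b$ of Theorem~\ref{th:kk} is at least $(1-2\eta)a$, whence $\psi(b)\ge(1-2\eta)^2\psi(a)$. That theorem gives $(1-2\eta)L-t\le(1/\psi(b)-1)(t+1)$. Therefore
$$t+1\ge(1-2\eta)\psi(b)L\ge(1-O(\eta))\mu L.$$

\medskip\noindent\emph{Case 2: $\alpha>\eta$.}
Put $\gamma=(1-\eta)\alpha$, $\lambda=\log(1+\gamma)$ and $Z=\sum_{f\in\FF}\gamma^{|f|}$. Let $I$ contain each vertex independently with probability $\gamma$. Given that $I$ contains a particular edge, $|I|$ has mean at most $(1-\eta)k+L\le(1-\eta/2)k$ and variance at most $k$. Since $k$ is large, Chebyshev's inequality shows that $|I|\le k$ with conditional probability at least $1/2$. Hence $Z\le2\tau$.

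For $A\in\cA$ let $\GG_A$ be the down-closure of $\{f\setminus A:f\in\FF_A\}$. By Lemma~\ref{le:BR},
$$\sum_{g\in\GG_A}\gamma^{|g|}\ge|\FF_A|^\lambda\ge\tau^{\lambda-1}|\FF_A|.$$
Every set $A\cup g$ with $g\in\GG_A$ is an edge of $\FF$, and each edge arises in this way at most $\binom{\lfloor L\rfloor}j$ times. So
$$\binom{\lfloor L\rfloor}j\cdot2\tau\ \ge\ \gamma^j\tau^{\lambda-1}\frac m{2(L+1)}.$$
By Theorem~\ref{th:kk}, $j\le H(S)/\log(1/\theta)\le L/\log(1/\theta)$. Since $\log(1/\theta)$ is large and $\gamma\ge\eta/2$, we have $\gamma^{-j}\binom{\lfloor L\rfloor}j\le2^{\eta L}$. It follows that $(2-\lambda)t\ge(1-3\eta)L$. Finally, $\lambda\ge\log(1+\alpha)-O(\eta)$ and $\mu\le1/(2-\log(1+\alpha))$, so $t\ge(1-O(\eta))\mu L$.
\end{proof}

\section{Upper Bounds}\label{sec:UB}

We use the following forms of Chernoff's bound (see~\cite{AS}). Let $X$ be a sum of independent random variables with values in $[0,1]$. If $\Ex X\ge E$, then $\Pr(X\le E/2)\le e^{-E/8}$. If $\Ex X\le E$ and $y\ge0$, then
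$$\Pr(X\ge2E+y)\le e^{-(E+y)/3}\qquad\text{and}\qquad\Pr(X\ge y)\le(eE/y)^y.$$
A union bound then gives the following observation from~\cite{AMS}.

\begin{claim}\label{cl:cubes}
Let $C_1,\dots,C_M$ be independent random $x$-subsets of $[n]$. For each $I\sub[n]$ let $Y_I$ be a function on $x$-sets with values in $[0,2^x]$. With probability at least $1-2^{-n}$, every $I$ satisfies
$$\sum_iY_I(C_i)\le2\sum_i\Ex\,Y_I(C_i)+6n2^x.$$
\end{claim}

We count cliques with the next lemma. The empty set counts as a clique.

\begin{lemma}\label{le:cliques}
Let $0<\gamma<1\le\Delta$. Suppose that every nonempty vertex set $A$ of a graph contains a vertex with at most $\max\{\gamma|A|,\Delta\}$ neighbors in $A$. Then a set of at most $w$ vertices contains at most $\prod_{i=0}^{s-1}\max\{\gamma^iw,\Delta\}$ cliques of size $s$, and at most
$$2^\Delta\prod_{i\ge0\,:\,\gamma^iw>\Delta}2\gamma^iw$$
cliques altogether.
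\end{lemma}

\begin{proof}
Order the set so that each vertex has at most $\max\{\gamma w,\Delta\}$ later neighbors. A nonempty clique consists of its first vertex together with a clique among the later neighbors of that vertex. Both bounds follow by induction, the second starting from the bound $2^\Delta$ for $w\le\Delta$.
\end{proof}

The \emph{join} of hypergraphs $\FF_1,\dots,\FF_s$ on disjoint vertex sets is $\{f_1\cup\dots\cup f_s:f_i\in\FF_i\}$. Its size is the product of their sizes, and the same holds for its trace on any set.

\subsection{Random graphs}

\begin{prop}\label{pr:gnp}
For every $0<\eta<1/2$ there is $K\ge1$ with the following property. If $1\le g\le(\log n)/K$, then some $n$-vertex graph has at least $n^{(1-\eta)g/2}$ cliques, while the logarithm of the number of cliques in any set of $w\ge1$ vertices is at most
$$\frac{g\log^2w}{2(1-\eta)\log n}+\log w+Kg.$$
\end{prop}

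\begin{proof}
Consider $G(n,p)$ with $p=n^{-1/g}\le2^{-K}$, and put $\gamma=p^{1-\eta}$ and $\Delta=12g/\eta$. A given set of $w$ vertices spans at least $y=\frac w2\max\{\gamma w,\Delta\}$ edges with probability at most
$$(ep^\eta)^y\le p^{\eta y/2}\le n^{-3w}.$$
This event is impossible for $w\le\Delta$. So the hypothesis of Lemma~\ref{le:cliques} fails with probability at most $\sum_{w>\Delta}n^{-2w}\le n^{-\Delta}$.

Let $j=\lceil g\rceil\le\Delta$. As $p^{j-1}\ge1/n$, the expected number of $j$-cliques is at least $(\sqrt n/j)^j\ge2n^{(1-\eta)j/2}$. Graphs violating the hypothesis contribute at most $n^{j-\Delta}\le1$ to this expectation. Hence some graph satisfying it has at least $n^{(1-\eta)g/2}$ cliques.

Apply the second bound of Lemma~\ref{le:cliques} to this graph. The product has at most $1+2g$ factors, and
$$\sum_{i\ge0}\max\{\log(\gamma^iw),0\}\le\log w+\frac{\log^2w}{2\log(1/\gamma)}.$$
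Since $\log(1/\gamma)=(1-\eta)(\log n)/g$, the result follows.
\end{proof}

\subsection{Cubes in a symplectic space}

In this subsection $h$ is a fixed positive integer, $q$ is a prime tending to infinity, and $n=q^{h+1}$. Equip $\Omega=\mathbb F_q^{2h}$ with a nondegenerate alternating bilinear form. Choose $z_1,\dots,z_n\in\Omega$ independently and uniformly. Let $G$ be the graph on $[n]$ in which distinct $i,i'$ are adjacent if $z_i\perp z_{i'}$.

A \emph{Lagrangian} is an $h$-dimensional subspace $\Lambda$ on which the form vanishes. Each Lagrangian gives a clique $V_\Lambda=\{i:z_i\in\Lambda\}$, of expected size $q$. Despite these cliques, $G$ has density $O(1/q)$ on all sets that are not tiny.

\begin{lemma}\label{le:sympl}
With probability $1-o(1)$, every set $A$ of at least $q^4$ vertices contains a vertex with fewer than $128|A|/q$ neighbors in $A$.
\end{lemma}

\begin{proof}
Put $\rho=n/|\Omega|=q^{1-h}$. For a probability distribution $\nu$ on $\Omega$, let
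$$B_t(\nu)=\{\xi\in\Omega:\nu(\xi^\perp)\ge t/q\}.$$
We first show that, with probability $1-o(1)$, all $\nu$ and both $t\in\{4,32\}$ satisfy
\begin{equation}\label{eq:transfer}
|\{i:z_i\in B_{4t}(\nu)\}|\le2\rho|B_t(\nu)|+q^3.
\end{equation}
For a sequence of $q^2$ points of $\Omega$, let $B^*$ be the set of $\xi$ that are orthogonal to at least $2tq$ of its terms. There are at most $2q^{2hq^2}$ such sets. By Chernoff's bound, with probability $1-o(1)$ each of them contains $z_i$ for at most $2\rho|B^*|+q^3$ indices $i$.

Given $\nu$, sample the sequence from $\nu$. Each point of $B_{4t}(\nu)$ is missed by $B^*$, and each point outside $B_t(\nu)$ lies in $B^*$, with probability at most $e^{-q}$. As $|\Omega|e^{-q}<1$, some $B^*$ satisfies $B_{4t}(\nu)\sub B^*\sub B_t(\nu)$. This proves~\eqref{eq:transfer}.

Now assume~\eqref{eq:transfer}, and suppose that $A$ violates the lemma. Let $\nu$ be the law of $z_i$ for a uniform $i\in A$, and let $B=B_{32}(\nu)$. Every $i\in A$ has $z_i\in B_{128}(\nu)$, so $|B|\ge q^4/(4\rho)$ by~\eqref{eq:transfer}.

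Let $\nu'$ be uniform on $B$, and let $B'=B_4(\nu')$. The average of $\nu'(z_i^\perp)$ over $i\in A$ equals the average of $\nu(\xi^\perp)$ over $\xi\in B$, and so it is at least $32/q$. Hence $z_i\in B_{16}(\nu')$ for at least $16|A|/q\ge16q^3$ indices $i$. By~\eqref{eq:transfer} again, $|B'|\ge4q^3/\rho$. Thus $|B||B'|\ge q^{2h+5}$, and at least a $4/q$ fraction of the pairs in $B\times B'$ are orthogonal.

On the other hand, for a nontrivial additive character $\chi$ of $\mathbb F_q$, the matrix $(\chi(\langle\xi,\xi'\rangle))_{\xi,\xi'\in\Omega}$ has orthogonal rows of norm $q^h$. Averaging over all characters shows that the fraction of orthogonal pairs is at most
$$\frac1q+\frac{q^h}{\sqrt{|B||B'|}}\le\frac1q+q^{-5/2},$$
a contradiction.
\end{proof}

\begin{lemma}\label{le:construction}
Let $h=w+j$, where $j\ge1$ and $w\ge j+3$ are integers, and put
$$T=\sum_{i=0}^{j-1}(w-i),\qquad R=\sum_{i=0}^{j-1}(h+1-i).$$
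For every sufficiently large prime $q$ there is a down-closed $\FF$ on $n=q^{h+1}$ vertices with $|\FF|\ge q^{R+T}/8$ and $\trace(\FF,q^w)\le n^5q^T$.
\end{lemma}

\begin{proof}
Put $x=\lfloor T\log q\rfloor$ and $M=q^R$. There are at most $q^{2h^2}$ Lagrangians, so with probability $1-o(1)$ all of them satisfy $|V_\Lambda|\ge q/2$.

Choose a uniform Lagrangian $\Lambda$ and a uniform $x$-subset $C$ of $V_\Lambda$. Call $C$ \emph{generic} if any $h$ of the vectors $z_i$, $i\in C$, are linearly independent. Given $\Lambda$ and the set $V_\Lambda$, these vectors are independent and uniform in $\Lambda$. So $C$ fails to be generic with probability $O(x^h/q)+o(1)=o(1)$. We may therefore fix $z_1,\dots,z_n$ so that the conclusion of Lemma~\ref{le:sympl} holds, $|V_\Lambda|\ge q/2$ for all $\Lambda$, and $C$ is generic with probability at least $1/2$. From now on, $C$ is conditioned on being generic.

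By Witt's theorem, the symplectic group is transitive on $s$-tuples of linearly independent, pairwise orthogonal vectors. So for $s\le h$, a uniform Lagrangian contains a given such tuple with probability
$$\prod_{i<s}\frac{q^h-q^i}{q^{2h-i}-q^i}\le\prod_{i<s}q^{-(h-i)}.$$
A set $A$ of $s\le h$ vertices can lie in $C$ only if its vectors form such a tuple. Hence
\begin{equation}\label{eq:contain}
\Pr(A\sub C)\le2\Big(\frac{2x}q\Big)^s\prod_{i<s}q^{-(h-i)}=q^{-\sum_{i<s}(h+1-i)+o(1)}.
\end{equation}
Let $C_1,\dots,C_M$ be independent copies of $C$, and let $\FF=\bigcup_i2^{C_i}$. Every edge of $\FF$ is a clique of $G$.

We first bound the size of $\FF$. By~\eqref{eq:contain} with $s=h$, a given $C_i$ shares $h$ vertices with some other $C_{i'}$ with probability at most
$$Mx^hq^{-\sum_{i<h}(h+1-i)+o(1)}=o(1),$$
since $j<h$. So with probability $1-o(1)$, at least half of the $C_i$ share fewer than $h$ vertices with every other one. Each of these has at least $2^x-x^h\ge2^{x-1}$ subsets that lie in no other. Thus $|\FF|\ge M2^x/4\ge q^{R+T}/8$.

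Next let $|I|\le q^w$. By Lemma~\ref{le:cliques} with $\gamma=128/q$ and $\Delta=q^4$, the number of cliques of size $s\le h$ in $I$ is at most
\begin{equation}\label{eq:count}
q^{\sum_{i<s}\max\{w-i,4\}+o(1)}.
\end{equation}
For $s\le j$ this is at most $q^{T+o(1)}$, because $w\ge j+3$. Together with~\eqref{eq:contain} for $s=j$, this gives
$$M\Pr(|C\cap I|\ge j)\le q^{T+o(1)}.$$
For $s=h$, the sum in~\eqref{eq:count} is at most $\binom{w+1}2+4h$, whereas
$$\sum_{i<h}(h+1-i)-R=2+3+\dots+(w+1)\ge\binom{w+1}2.$$
Therefore
$$M\Pr(|C\cap I|\ge h)\le q^{4h+o(1)}\le n^4.$$
Let $Y_I(C)$ be the number of subsets of $C\cap I$ with at least $j$ elements. It vanishes if $|C\cap I|<j$, it is at most $2^h$ if $|C\cap I|<h$, and it is always at most $2^x\le q^T$. So $M\,\Ex\,Y_I(C)\le2n^4q^T$.

The edges inside $I$ with fewer than $j$ vertices are counted by~\eqref{eq:count}. By Claim~\ref{cl:cubes}, with probability $1-o(1)$ all sets $I$ as above therefore satisfy
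$$|\FF_I|\le q^{T+o(1)}+\sum_iY_I(C_i)\le q^{T+o(1)}+4n^4q^T+6nq^T\le n^5q^T.\qedhere$$
\end{proof}

\begin{prop}\label{pr:sympl}
There is an absolute constant $C_0\ge1$ such that, for all fixed $1/2\le a<1$ and $r\ge1$ and all sufficiently large $N$,
$$\trace(N,N^r,N^a)\le N^{\psi(a)r+C_0}.$$
\end{prop}

\begin{proof}
Let $h$ be the least integer with $2a(1-a)h\ge r+C_1$, where $C_1$ is a sufficiently large absolute constant. Put $w=\lceil a(h+1)\rceil+2$ and $j=h-w$. Then $j\ge1$ and $w\ge j+3$. In Lemma~\ref{le:construction} we have $R+T=j(2w+2)$ and $T=j(3w-h+1)/2$. As $w=ah+O(1)$ and $j=(1-a)h+O(1)$,
$$\frac{R+T}{h+1}=2a(1-a)h+O(1),\qquad\frac T{h+1}=\frac{(1-a)(3a-1)h}2+O(1).$$
The first quantity is at least $r+1$ by the choice of $C_1$, and the second is $\psi(a)r+O(1)$. Choose a prime $q$ with $q^{h+1}\le N\le(2q)^{h+1}$, apply Lemma~\ref{le:construction}, and add isolated vertices. Since $N^a\le q^w$ for large $N$, the result follows.
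\end{proof}

\subsection{Traces upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
If $u$ is bounded in terms of $\eta$, then $L=O_\eta(d)$ by~\eqref{eq:L}, and the bound $\trace(n,m,k)\le m$ suffices. So assume that $u$ is large.

\medskip\noindent\emph{Case 1: $a\le1/2$.}
Let $K$ be as in Proposition~\ref{pr:gnp}, and put
$$s=\lceil6Kd/u\rceil\le d,\qquad n_0=\lfloor n/s\rfloor,\qquad g=\max\Big\{1,\ \frac{2L}{(1-\eta)s\log n_0}\Big\}.$$
Then $\log n_0\ge u-1$, and~\eqref{eq:L} gives $sg\le3d$. Hence $g\le u/(2K)\le(\log n_0)/K$. Let $\FF$ be the join of $s$ copies of the family of cliques given by Proposition~\ref{pr:gnp} for $n_0$ and $g$. By the choice of $g$ we have $|\FF|\ge m$.

Put $\ell=\log(k/s+3)$. The functions $\log(w+3)$ and $\log^2(w+3)$ are concave for $w\ge0$, so
$$\log\trace(\FF,k)\le\frac{sg\ell^2}{2(1-\eta)\log n_0}+s\ell+3Kd.$$
We have $\ell\le v+\log u\le2u$, and therefore $s\ell\le12Kd+\ell=O_\eta(d+\log k)$. If $g=1$, the first term is $O(s\ell)$. Otherwise it equals
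$$\frac{L\ell^2}{(1-\eta)^2\log^2n_0}\le(1+O(\eta))\frac{v^2}{u^2}L+O_\eta\Big(\frac{\log^2u}{u^2}L\Big)=(1+O(\eta))a^2L+O_\eta(d).$$
Since $a^2\le\mu$, we are done.

\medskip\noindent\emph{Case 2: $1/2<a\le1-2\eta$.}
If $d$ is bounded in terms of $\eta$, then $L\le d(2v+2)=O_\eta(\log k)$. So assume that $d$ is large. Put
$$r=\lceil C_0/\eta\rceil,\qquad s=\Big\lceil\frac L{r(u-1)}\Big\rceil,\qquad n_0=\lfloor n/s\rfloor.$$
By~\eqref{eq:L}, $d/(2r)\le s\le d$. It follows that $u-1\le\log n_0\le u+\log(2r)$, that
$$L\le sr\log n_0\le(1+\eta)L,$$
and that $k/(\eta s)\le(2r/\eta)2^v\le n_0^{a+\eta/2}$.

Let $a'$ be a multiple of $\eta$ in $[a+\eta/2,\,a+3\eta/2]$. There are only $O_\eta(1)$ possible values of $a'$, and $n_0$ is large. So Proposition~\ref{pr:sympl} gives a hypergraph with $n_0$ vertices and exactly $n_0^r$ edges whose traces on $n_0^{a'}$ vertices have size at most $n_0^{(\psi(a')+\eta)r}$.

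Let $\FF$ be the join of $s$ copies of it, so that $|\FF|\ge m$. A set of $k$ vertices has more than $n_0^{a'}$ vertices in at most $\eta s$ of the copies, and in those we bound the trace by $n_0^r$. Therefore
$$\log\trace(\FF,k)\le(\psi(a')+2\eta)\,sr\log n_0\le(1+O(\eta))\psi(a)L\le(1+O(\eta))\mu L.$$

\medskip\noindent\emph{Case 3: $a>1-2\eta$.}
Here we use the construction of~\cite{AMS}. Put $\beta=1/(2-\log(1+\alpha))$, so that $1/2\le\beta\le1$ and $\beta\le(1+O(\eta))\mu$. We may assume that $L\ge\log k$, and so $L$ is large. Put $x=\lceil\beta L\rceil$ and $M=\lceil8m2^{-x}\rceil\le10m2^{-x}$. Note that $x/n\le(u+3)2^{-u}\le2^{-8}$. Let $C_1,\dots,C_M$ be independent uniform $x$-subsets of $[n]$, and let $\FF=\bigcup_i2^{C_i}$.

At least half of the subsets of $C_i$ have $x/2$ or more elements. Each of these lies in another $C_{i'}$ with probability at most $M(x/n)^{x/2}\le M/m^2\le1/4$. So $\Ex|\FF|\ge\frac38M2^x$. As $|\FF|\le M2^x$ always, with probability at least $1/4$ we have $|\FF|\ge M2^x/8\ge m$.

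If $|I|\le k$, then $\Ex\,2^{|C_i\cap I|}\le\sum_s\binom xs\alpha^s=(1+\alpha)^x$. By Claim~\ref{cl:cubes}, some outcome has $|\FF|\ge m$ and
$$\trace(\FF,k)\le2M(1+\alpha)^x+6n2^x=O(nm^\beta),$$
where we used $1-\beta+\beta\log(1+\alpha)=\beta$. Since $\log n\le\log d+2v\le2\log k$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $m=n^r$ and $k=n^a$. Then $d\le\log m\le n^{o(1)}$, and $d=O(r)=o(\log m)$ by~\eqref{eq:L}. Hence $\mu=\psi(a)+o(1)$, and the first two statements follow from Theorem~\ref{th:main}.

Now let $r$ be fixed. For $a\ge1/2$ apply Proposition~\ref{pr:sympl}. For $a\le1/2$ apply Proposition~\ref{pr:gnp} with $g=2r/(1-\eta)$ and $\eta$ small in terms of $r$. The resulting graph has at least $n^r$ cliques, and any $n^a$ vertices contain at most
\begin{equation}\label{eq:graph}
n^{a^2r/(1-\eta)^2+a+o(1)}\le n^{a^2r+1}
\end{equation}
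of them.
\end{proof}

\section{Applications}\label{sec:app}

Both reductions in this section are from~\cite{AMS}. We fix $0<a<1$ and let $1\le r\le n^{o(1)}$.

\subsection{Independent sets in small induced subgraphs}

\begin{prop}
Every $n$-vertex graph with at least $n^r$ independent sets has an induced subgraph on at most $n^a$ vertices with at least $n^{(\psi(a)-o(1))r}$ independent sets. If $a\le1/2$, $r$ is fixed and $n$ is large, then there is such a graph in which no induced subgraph on at most $n^a$ vertices has more than $n^{a^2r+1}$ independent sets.
\end{prop}

\begin{proof}
The trace on $I$ of the family of independent sets is the family of independent sets of the subgraph induced on $I$. So the first statement follows from Theorem~\ref{th:poly}. For the second, take the complement of the graph in~\eqref{eq:graph}.
\end{proof}

\subsection{Separating halfspaces}

A point set \emph{separates} a family of halfspaces if no two of the halfspaces contain the same points of the set.

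\begin{prop}
If $n$ points in a Euclidean space separate $n^r$ halfspaces, then some $n^a$ of the points separate at least $n^{(\psi(a)-o(1))r}$ of the halfspaces. If the dimension is unrestricted and $r\to\infty$, then $\psi(a)$ cannot be replaced by a larger constant.
\end{prop}

\begin{proof}
Apply Theorem~\ref{th:poly} to the intersections of the halfspaces with the point set, and keep one halfspace for each member of the resulting trace. For the second statement, note that every subset of the vertices of a simplex is cut out by a halfspace. So every hypergraph arises in this way.
\end{proof}

\appendix

\section{Proofs of Two Elementary Lemmas}

\begin{proof}[Proof of Lemma~\ref{le:LP}]
After scaling we may assume that $U=1$. Write $b=V$.

Suppose first that $b\ge1/2$. Every $y_i$ is then within distance $b$ of both $1$ and $b$. The first hypothesis with $c=1$ and the second with $c=b$ read
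$$\sum_i(y_i-1+b)\le T\qquad\text{and}\qquad\sum_i(2b-y_i)\le T.$$
Multiply the first by $2b$ and the second by $1-b$, and add. We get $(3b-1)\sum_iy_i\le(1+b)T$. This is the required bound, because $1/\psi(b)-1=(1+b)/(3b-1)$.

Now suppose that $b<1/2$. Let $\rho$ be the supremum of $N(J)/|J|$ over closed intervals $J$ of length $|J|\ge b$. Any such interval can be cut into closed intervals with lengths in $[b,2b]$, one of which has at least the same ratio. By compactness and upper semicontinuity, the supremum is attained by some $J=[c,c+\ell]$ with $b\le\ell\le2b$. Put
$$N_1(s)=N[c,c+s],\qquad N_2(s)=N[c+\ell-s,c+\ell].$$
If $0\le s\le\ell-b$, then $N_1(s)\ge N(J)-N[c+s,c+\ell]\ge\rho s$, and similarly $N_2(s)\ge\rho s$. If $\ell-b\le s\le b$, then $N_1(s)+N_2(\ell-s)\ge\rho\ell$. The map $s\mapsto\ell-s$ preserves the interval $[\ell-b,b]$, so
$$2T\ge\int_0^b\big(N_1(s)+N_2(s)\big)\,ds\ge\rho(\ell-b)^2+\rho\ell(2b-\ell)=\rho b^2.$$
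Thus $\rho\le2T/b^2$.

Finally, $\sum_iy_i=\int_0^1N[z,1]\,dz$. For $z\le b$ the integrand equals $N[b,1]\le\rho(1-b)$. For $b\le z\le1-b$ it is at most $\rho(1-z)$. The integral over $[1-b,1]$ is at most $T$ by hypothesis. Altogether,
$$\sum_iy_i\le\rho b(1-b)+\rho\Big(\frac12-b\Big)+T=\rho\Big(\frac12-b^2\Big)+T\le\Big(\frac1{b^2}-1\Big)T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:BR}]
Put $\lambda=\log(1+\gamma)\in(0,1]$. We use induction on the number of vertices, the case of no vertices being trivial. Suppose that $m_0$ edges avoid a given vertex and $m_1$ edges contain it. Then $m_0\ge m_1$. The edges avoiding the vertex form a down-closed family, and so does its link. By induction the sum is at least $m_0^\lambda+\gamma m_1^\lambda$. By concavity,
$$(m_0+m_1)^\lambda-m_0^\lambda\le(2m_1)^\lambda-m_1^\lambda=\gamma m_1^\lambda,$$
which completes the proof.
\end{proof}

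\end{document}
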